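\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\RatCurves}{RatCurves^n}
\DeclareMathOperator{\charact}{char}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Why do tangent vectors determine rational curves?]{Why do
  tangent vectors determine minimal degree rational curves?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X$ be a projective variety with a proper covering family of
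  rational curves without cusps. Kebekus and Kov\'acs proved, under a
  condition on the degrees in positive characteristic, that the curves
  through a general point are smooth there and have pairwise distinct
  tangents.

  We give a short proof. Euler's identity identifies a pointed
  rational curve with its projective tangent line, and one computation
  on a ruled surface then shows that tangent curves coincide. The same
  two steps yield their criterion for the generic injectivity of the
  tangent map on a complex manifold.
\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}

Rational curves of minimal degree on a uniruled variety are usually
studied through their tangent directions at a general point; see
\cite{Hwa01} for a survey. The model is the family of lines in
projective space, where nothing is lost in passing from a curve to its
tangent. For other families one has to ask:

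\begin{question}
  When does a tangent direction at a general point belong to only one
  curve of the family?
\end{question}

Kebekus and Kov\'acs gave two answers in \cite[Thms.~1.3
and~1.4]{KK04}. The purpose of this paper is to prove both in a simpler
way. We write $\RatCurves(X)$ for the normalized space of rational
curves \cite[II.2]{K96}. A subfamily $H$ comes with a $\P^1$-bundle
$\pi: U \to H$ and an evaluation morphism $\iota: U \to X$, which
restricts on each fiber $U_h$ to the normalization of the associated
curve. That curve has a \emph{cusp} at $\iota(u)$ if the differential of
$\iota|_{U_h}$ vanishes at $u$. The closed subfamily of curves through
$x$ is denoted by $H_x$.

\begin{thm}[Kebekus--Kov\'acs]\label{thm:one}
  Let $X$ be a projective variety over an algebraically closed field
  $k$, and let $H \subset \RatCurves(X)$ be a proper covering family,
  possibly reducible, whose curves have no cusps. If $\charact(k) > 0$,
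  suppose that some ample line bundle $L$ has degree prime to
  $\charact(k)$ on every curve of $H$.

  Then for general $x \in X$ every curve of $H_x$ is smooth at $x$, and
  distinct curves of $H_x$ have distinct tangent directions at $x$.
\end{thm}

The second result allows cusps and non-proper families. It concerns the
tangent map $\tau: U \dashrightarrow \P(T_X^\vee)$, which sends
$u \in U_h$ to the image of the differential of $\iota|_{U_h}$ at $u$.

\begin{thm}[Kebekus--Kov\'acs]\label{thm:two}
  Let $X$ be a complex projective manifold and $H$ a union of
  dominating irreducible components of $\RatCurves(X)$. Suppose that
  $H_x$ is proper for all $x$ outside a closed set $S \subset X$ of
  codimension at least two. Let $D \subset X$ be the closure of the set
  of points where some curve of $H$ has a cusp.

  Then $\tau$ is injective on a dense open subset of $U$, unless $D$
  has codimension one and the cuspidal curves of $H$ dominate $X$.
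\end{thm}

\begin{rem}
  That the components dominate $X$ is part of the setup in
  \cite{KK04}. They are finite in number, since each of them meets the
  proper scheme $H_x$ when $x$ is very general.
\end{rem}

The proof in \cite{KK04} glues two tangent curves to a ``dubby'',
constructs a parameter space and a universal family of dubbies, and
compares extension classes on a double section to identify the two
components. It also relies on Kebekus' theorem on families of singular
rational curves \cite[Thm.~3.3]{Keb02}. We need none of this. If a curve
in $\P^n$ is given by a vector $F$ of binary forms, then the linear map
$dF_v$ identifies it with its tangent line at $[F(v)]$. Two tangent
curves are thus identified with the same line. A rigidity lemma
completes the argument, and it deals with nodes and cusps as well.

\subsubsection*{Earlier work}

The plan of identifying two ruled surfaces and carrying a contracted
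section from one to the other is due to Kebekus and Kov\'acs
\cite[\S4.1]{KK04}. Lemma~\ref{lem:polar}(1) is a projective form of
their identification, and $dF_v$ is the classical polar of $F$.
Excluding nodes and cusps by means of disjoint sections follows
\cite[\S2.2]{Keb02}, where the nodal case is traced to \cite{CS95}.
Lemma~\ref{lem:rigid}(2) is in the spirit of the rigidity lemma of
\cite[\S4]{Mum70}. Our contribution is to obtain the identification from
Euler's identity, and to put the contraction argument in a form that
serves all these purposes at once.

Hwang and Mok \cite{HM04} proved a stronger form of
Theorem~\ref{thm:two}, with no condition on $D$ or on the codimension of
$S$. Their proof rests on the characterization of projective space in
\cite{CMS02}, and it does not give Theorem~\ref{thm:one}. We use neither
their theorem nor \cite{CMS02}. We do borrow their local analysis in
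Section~\ref{sec:proper}, to justify a properness statement which
\cite{KK04} takes as immediate. Theorem~\ref{thm:one} does not depend on
that section. Neither does Theorem~\ref{thm:two}, if its hypothesis is
understood to say that $\iota$ is proper over $X \setminus S$.

\section{$\P^1$-bundles with marked points}

This section contains the two lemmas on which everything rests. We work
over an algebraically closed field $k$. Varieties are reduced and
irreducible, and points are closed.

\begin{defn}
  A \emph{marked family} $(P,\sigma,f)$ of degree $d>0$ over a variety
  $Z$ consists of a $\P^1$-bundle $P \to Z$, a section $\sigma$, and a
  morphism $f: P \to \P^n$ such that $f^*\O(1)$ has degree $d$ on the
  fibers $P_z$. We put $f_z := f|_{P_z}$.

  Let $Y$ be the closure of $f(\sigma(Z))$. The family is
  \emph{confined} if $f(P) \subset Y$ and $f^{-1}(y)$ is proper for
  general $y \in Y$.
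\end{defn}

\subsection{The identification of a curve with its tangent line}

\begin{lem}\label{lem:polar}
  Let $(P,\sigma,f)$ be a marked family whose degree $d$ is non-zero in
  $k$.
  \begin{enumerate}
  \item Suppose that every $f_z$ is immersive at $\sigma(z)$, with
    tangent line $\Lambda_z \subset \P^n$. Then $P$ is isomorphic over
    $Z$ to the reduced subscheme
    $$
    \Lambda := \{(z,y) \,|\, y \in \Lambda_z\} \subset Z \times \P^n,
    $$
    by a map which sends $\sigma(z)$ to $(z,f(\sigma(z)))$.
  \item If no $f_z$ is immersive at $\sigma(z)$, then $P$ has a section
    disjoint from $\sigma$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Having a section, $P$ is the bundle of lines in a vector bundle $E$ of
  rank two. Locally on $Z$, the section $\sigma$ is spanned by a section
  $v$ of $E$, and $f$ is induced by a map $F: E \to k^{n+1}$ which is
  homogeneous of degree $d$ on the fibers. Both $v$ and $F$ are unique
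  up to units of $\O_Z$. Hence so is the fiberwise differential
  $$
  A := dF_v : E \to \O_Z^{\oplus (n+1)}.
  $$
  Euler's identity gives $A(v) = d \cdot F(v)$, which vanishes nowhere.
  The induced map $E_z/kv \to k^{n+1}/kF(v)$ is the differential of
  $f_z$ at $\sigma(z)$.

  In case (1), $A$ therefore maps each $E_z$ isomorphically onto the
  plane over $\Lambda_z$, and its projectivization is the required
  isomorphism. In case (2), $A$ has constant rank one. Its kernel is a
  line subbundle of $E$ which nowhere contains $v$.
\end{proof}

\begin{rem}
  In coordinates where $v = (1,0)$ and
  $F = a_0 s^d + a_1 s^{d-1}t + \cdots$, the map is simply
  $A(s,t) = d\,a_0 s + a_1 t$.
\end{rem}

\subsection{The rigidity of confined families}

\begin{lem}\label{lem:rigid}
  Let $(P,\sigma,f)$ be a confined family of degree $d$.
  \begin{enumerate}
  \item Every section of $P$ meets $\sigma$.
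  \item If $(P,\sigma,f')$ is a marked family of degree $d' \geq d$ with
    $f' \circ \sigma = f \circ \sigma$, then $f' = f$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $B \subsetneq P$ be any closed set containing $\sigma(Z)$, and let
  $y \in Y$ be general. The fiber $f^{-1}(y)$ is proper and meets
  $\sigma(Z)$. None of its components lies in $B$, because they have
  dimension $\dim P - \dim Y$ while $B \cap f^{-1}(y)$ has smaller
  dimension. Any two points of a variety lie on an irreducible curve
  \cite[\S6]{Mum70}. So $f^{-1}(y)$ contains a proper irreducible curve
  which meets $\sigma(Z)$ and does not lie in $B$.

  Let $T$ be the normalization of this curve, and pull everything back
  to the ruled surface $P \times_Z T$. The map $T \to P$ defines a
  section $\rho$ which is contracted by $f$ and satisfies
  $\rho \cdot \sigma > 0$. If $\Phi$ is the class of a fiber, then every
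  section $s$ is numerically equivalent to $\rho + a_s \Phi$ for some
  integer $a_s$, and
  $$
  a_s d = f^*\O(1) \cdot s \geq 0.
  $$

  For (1), take $B = \sigma(Z)$. Then
  $s \cdot \sigma = \rho \cdot \sigma + a_s > 0$ for every section $s$.

  For (2), suppose that $f' \neq f$ and take $B = \{f' = f\}$. Since $f$
  and $f'$ agree on $\sigma$,
  $$
  f'^*\O(1) \cdot \rho = f'^*\O(1) \cdot \sigma - a_\sigma d'
  = a_\sigma (d - d') \leq 0.
  $$
  Thus $f'$ also contracts $\rho$. As $\rho$ meets $\sigma$, both maps
  contract it to the same point. The chosen curve then lies in $B$, a
  contradiction.
\end{proof}

\begin{cor}\label{cor:tangent}
  Let $(P_i,\sigma_i,f_i)$, $i=1,2$, be marked families over $Z$ whose
  degrees $d_1 \leq d_2$ are non-zero in $k$. Suppose that for every $z$
  the maps $f_{i,z}$ are immersive at $\sigma_i(z)$, with the same value
  and the same tangent line. If the first family is confined, then
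  $f_1(P_{1,z}) = f_2(P_{2,z})$ for all $z$.
\end{cor}

\begin{proof}
  Lemma~\ref{lem:polar}(1) identifies both $(P_i,\sigma_i)$ with the
  same bundle $\Lambda$ and the same section. Under this identification
  $f_1 = f_2$, by Lemma~\ref{lem:rigid}(2).
\end{proof}

\section{Proofs of the main theorems}

Embed $X$ in $\P^n$. In positive characteristic we use a power of $L$
with exponent prime to $\charact(k)$, so that in all cases the degrees of
the curves of $H$ are non-zero in $k$. A morphism $u: Z \to U$ from a
variety induces a marked family, namely $P = Z \times_H U$ with
$\sigma = (\mathrm{id},u)$ and $f = \iota \circ pr_2$. Irreducible
components will always carry their reduced structure.

\subsection{Proof of Theorem~\ref{thm:one}}

Observe that if $Z$ is proper and $\iota \circ u: Z \to X$ is surjective,
then the family induced by $u$ is confined, with $Y = X$.

\subsubsection*{Smoothness at $x$}

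As there are no cusps, $(\pi,\iota): U \to H \times X$ is unramified. The
diagonal is therefore open in $U \times_{H \times X} U$, and its
complement is proper. Suppose that a component $Z$ of this complement
surjects onto $X$. The first projection $Z \to U$ then induces a confined
family, and the second gives a section of it disjoint from $\sigma$. This
contradicts Lemma~\ref{lem:rigid}(1). So a general point $x$ has at most
one preimage in each fiber $U_h$. Since $U_h \to X$ is finite and
unramified, every curve of $H_x$ is smooth at $x$.

\subsubsection*{End of proof}

As there are no cusps, $\tau$ is a morphism from $U$ to the space of
tangent directions of $\P^n$. Hence
$$
Q := \{(u_1,u_2) \in U \times U \,|\, \tau(u_1) = \tau(u_2)\}
$$
is proper. Let $Z$ be a component of $Q$ which surjects onto $X$. Its two
projections to $U$ induce two confined families. After ordering them by
degree, Corollary~\ref{cor:tangent} shows that every point of $Z$
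represents the same curve twice. A general point $x$ lies outside the
images of all other components of $Q$. Thus two curves of $H_x$ with the
same tangent direction at $x$ are equal. \qed

\subsection{Proof of Theorem~\ref{thm:two}}\label{sec:two}

We use the following standard facts about a dominating component of
$\RatCurves(X)$ on a complex projective manifold. Its general member is
free, and it avoids any given closed set of codimension at least two
\cite[II.3.7, II.3.11]{K96}. Moreover, a free curve corresponds to only
one point of $\RatCurves(X)$, since $\Hom(\P^1,X)$ is smooth there
\cite[II.1.7]{K96}.

\subsubsection*{The locus of cusps}

Let $U^\circ \subset U$ be the dense open set where $\iota$ is immersive
along the fibers of $\pi$. Let $Z$ be a component of
$U \setminus U^\circ$, let $Y$ be the closure of $\iota(Z)$, and suppose
that $\codim Y \leq 1$. By Lemmas~\ref{lem:polar}(2)
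and~\ref{lem:rigid}(1), the family $(P,\sigma,f)$ induced by
$Z \subset U$ is not confined. But $f^{-1}(y)$ is proper for
$y \in Y \setminus S$, being closed in
$\pi^{-1}(H_y) \times \pi^{-1}(H_y)$. So the irreducible set
$\overline{f(P)}$ is strictly larger than $Y$. It follows that $Y$ is a
divisor and that cuspidal curves dominate $X$.

Outside the exceptional case of the theorem we therefore have
$\codim D \geq 2$, and we assume this from now on.

\subsubsection*{Setup}

Consider
$$
Q := \{(u_1,u_2) \in U^\circ \times U^\circ \,|\, \tau(u_1) = \tau(u_2)\},
$$
with projections $u_i: Q \to U$, and put $h_i := \pi \circ u_i$. If one
of the projections of a component of $Q$ has nowhere dense image, we can
discard the closure of that image from $U$. It thus suffices to take a
component $Q_0$ such that each $u_i$ dominates a component $U_i$ of $U$,
and to show that $Q_0$ lies in the diagonal. By symmetry, assume that the
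degrees of the curves in $U_1$ and $U_2$ satisfy $d_1 \leq d_2$.

Let $r \in Q_0$ be general. Then $Q_0$ is smooth at $r$, the maps $u_i$
are submersive there, and $u_i(r)$ is general in $U_i$. In particular,
the curve $C$ associated with $h := h_1(r)$ is disjoint from $S \cup D$.
Let $Z$ be the component of $Q_0 \cap h_1^{-1}(h)$ through $r$. It
parametrizes curves tangent to $C$, and $u_1(Z)$ is dense in $U_h$.

\begin{lem}\label{lem:proper}
  The variety $Z$ is proper.
\end{lem}

Since $C \cap D = \emptyset$, we have $\iota^{-1}(C) \subset U^\circ$,
and so $Z$ is closed in $U_h \times \iota^{-1}(C)$. This proves the lemma
if $\iota$ is proper over $X \setminus S$. The general case is treated in
Section~\ref{sec:proper}.

\subsubsection*{End of proof}

By Lemma~\ref{lem:proper}, the family induced by $u_1: Z \to U$ is
confined, with $Y = C$. By Corollary~\ref{cor:tangent}, the curve
associated with $h_2(r)$ is also $C$. As $C$ is free, $h_1(r) = h_2(r)$.
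A general point of $C$ has only one preimage in $U_h$, so
$u_1(r) = u_2(r)$. Hence $Q_0$ lies in the diagonal. \qed

\section{The properness of the space of tangent curves}
\label{sec:proper}

It is asserted in \cite[Cor.~4.3]{KK04} that the curves meeting $C$ form
a proper family. This does not follow from the properness of the
individual $H_x$, as two pencils of conics on a cubic surface show. We
now prove Lemma~\ref{lem:proper} under the pointwise hypothesis, keeping
the notation of Section~\ref{sec:two}. The use of Cauchy characteristics
is taken from Hwang and Mok \cite[Props.~4, 5 and~8]{HM04}.

\subsubsection*{Setup}

Choose a normal projective compactification $\bar U$ of $U_2$ to which
$\iota$ extends, and let $\bar\iota: \bar U \overset{q}{\to} X' \to X$ be
the Stein factorization. For $y \notin S$, the set
$\iota^{-1}(y) \cap U_2$ is proper, hence open and closed in
$\bar\iota^{-1}(y)$, hence a union of fibers of $q$. Put
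$x := \iota(u_2(r)) \in C$. As $H_x$ is proper,
$$
W := q^{-1}\bigl(q(\pi^{-1}(H_x) \cap U_2)\bigr)
$$
is closed in $\bar U$, and the projective set
$W \cap \bar\iota^{-1}(C)$ lies in $U_2$. It is therefore enough to show
that $u_2(Z) \subset W$.

We recall the infinitesimal theory of minimal rational curves
\cite[IV.2.9]{K96}, \cite[Thm.~1.2, Prop.~1.4]{Hwa01}. A general member
of a component of $H$ is immersed, with normal bundle
$\N = \N^+ \oplus \O^{\oplus b}$, where $\N^+ = \O(1)^{\oplus a}$. Let
$u$ be a point on its normalization, and let
$T_u^+ \subset T_X|_{\iota(u)}$ be the preimage of $\N^+|_u$.
\begin{enumerate}
\item $H$ is smooth at $\pi(u)$, with tangent space $H^0(\N)$. For
  $w \in T_U|_u$, the value of the section $d\pi(w)$ at $u$ is the normal
  component of $d\iota(w)$. Thus $\iota$ is submersive at $u$, and its
  fiber projects locally to a submanifold of $H$ with tangent space
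  $H^0(\N(-u))$.
\item $\tau$ is immersive on this fiber of $\iota$ at $u$, and $T^+_u$ is
  the affine tangent space to the image germ.
\end{enumerate}
The spaces $H^0(\N^+)$ form a distribution $\R$ on an open subset of $H$.
A section of $\O^{\oplus b}$ with a zero vanishes, so (1) shows that the
inverse image of $\R$ on $U$ is $d\iota^{-1}(T^+)$.

For a distribution $\mathcal D$, let $\Ch(\mathcal D)$ be the kernel of
the Lie bracket $\mathcal D \times \mathcal D \to T/\mathcal D$. Near a
general point it is integrable, by the Jacobi identity. It commutes with
inverse images under submersions \cite[Lem.~1]{HM04}.

\subsubsection*{The tangent curves lie in one leaf}

Near $r$, each $u_i$ maps the fibers of
$e := \iota \circ u_1 = \iota \circ u_2$ submersively to those of
$\iota$. Since $\tau \circ u_1 = \tau \circ u_2$, fact (2) gives
$T^+_{u_1} = T^+_{u_2}$. Applying $de^{-1}$, we find
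$h_1^{-1}\R = h_2^{-1}\R$, and so
$h_1^{-1}\Ch(\R) = h_2^{-1}\Ch(\R)$. The left side contains the tangent
spaces to the fibers of $h_1$. Hence $h_2$ maps an analytic neighborhood
of $r$ in $Z$ into a connected local leaf $K$ of $\Ch(\R)$.

\subsubsection*{The tangent spaces of the leaf}

At a point of $K$, write $\N^+ = \O(1) \otimes G$, so that
$\R = H^0(\O(1)) \otimes G$. Let $v \in H^0(\O(1))$ have its zero at $u$.
By (1), $v \otimes G = H^0(\N(-u))$ is the tangent space to an integral
submanifold of $\R$, and so the bracket vanishes on it. Therefore
$$
[v \otimes g, v' \otimes g'] = (v \wedge v')\,\beta(g,g')
$$
for a bilinear map $\beta$. If $G_0 := \{g \,|\, \beta(g,\cdot) = 0\}$,
it follows that the tangent space of $K$ is $H^0(\N_0)$, where
$\N_0 := \O(1) \otimes G_0$ has rank $m := \frac12 \dim K$.

\subsubsection*{End of proof}

By (1), $\iota$ has constant rank $m+1$ on $\pi^{-1}(K)$. Its fiber
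through $u := u_2(r)$ projects locally to a submanifold
$K_x \subset K \cap H_x$ with tangent space $H^0(\N_0(-u))$. These
sections generate $\N_0$ at any other point $u'$ of the same fiber of
$\pi$, so $\iota$ has rank $m+1$ at $u'$ even on $\pi^{-1}(K_x)$. By the
constant rank theorem, each point of $\pi^{-1}(K)$ near $u'$ is joined to
$\pi^{-1}(K_x)$ by a path inside a fiber of $\iota$. The map $q$ is
constant along such a path.

Thus $W$ contains a non-empty open subset of the connected complex
manifold $\pi^{-1}(K)$, and hence all of it. In particular, $u_2$ maps a
neighborhood of $r$ in $Z$ into $W$. Since $Z$ is irreducible,
$u_2(Z) \subset W$. This proves Lemma~\ref{lem:proper}. \qed

\begin{thebibliography}{CMS02}

\bibitem[CMS02]{CMS02}
K.~Cho, Y.~Miyaoka and N.~I. Shepherd-Barron,
\emph{Characterizations of projective space and applications to complex
  symplectic manifolds},
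Adv. Stud. Pure Math. \textbf{35} (2002), 1--88.

\bibitem[CS95]{CS95}
K.~Cho and E.~Sato,
\emph{Smooth projective varieties with the ample vector bundle
  $\bigwedge^2 T_X$ in any characteristic},
J. Math. Kyoto Univ. \textbf{35} (1995), 1--33.

\bibitem[HM04]{HM04}
J.-M. Hwang and N.~Mok,
\emph{Birationality of the tangent map for minimal rational curves},
Asian J. Math. \textbf{8} (2004), 51--63. Numbering as in
arXiv:math/0304101.

\bibitem[Hwa01]{Hwa01}
J.-M. Hwang,
\emph{Geometry of minimal rational curves on Fano manifolds},
ICTP Lect. Notes \textbf{6} (2001), 335--393.

\bibitem[Keb02]{Keb02}
S.~Kebekus,
\emph{Families of singular rational curves},
J. Algebraic Geom. \textbf{11} (2002), 245--256. Numbering as in
arXiv:math/0004023.

\bibitem[KK04]{KK04}
S.~Kebekus and S.~J. Kov\'acs,
\emph{Are rational curves determined by tangent vectors?},
Ann. Inst. Fourier \textbf{54} (2004), 53--80. Numbering as in
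arXiv:math/0206193.

\bibitem[Kol96]{K96}
J.~Koll\'ar,
\emph{Rational curves on algebraic varieties},
Ergeb. Math. Grenzgeb. (3) \textbf{32}, Springer, 1996.

\bibitem[Mum70]{Mum70}
D.~Mumford,
\emph{Abelian varieties},
Oxford University Press, 1970.

\end{thebibliography}

\end{document}
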